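\documentclass[onecolumn,pre,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\seq}{s_{\rm eq}}

\begin{document}

\title{An $H$-theorem for the free expansion of an ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakraborti, Dhar, Goldstein, Kundu and Lebowitz followed the Boltzmann entropy of a one dimensional ideal gas during free expansion. They found oscillations for macrostates defined by a grid of rectangles $\Delta x\Delta v$ and, numerically, monotone growth for hydrodynamic macrostates. We prove an $H$-theorem for this gas, in any dimension and for any bounded initial density with Maxwellian velocities. It covers macrostates given by the local velocity moments up to any order, at any Fourier resolution, and for these the increase is strict out of equilibrium. It also covers macrostates in which the rectangles $\Delta x\Delta v$ are centered on the particles. The oscillations are then absent, and for a doubling of the volume the scaling function is $\ln\min(1+2\tau,2)$, with $\tau=t\Delta v/2L$. For hydrodynamic macrostates with $K$ cells, $1\ll K\ll N$, we show that the entropy of a single microstate stays close to a strictly increasing curve at all times up to $e^{cN}$. Conversely, the Maxwellian is the only velocity distribution of a gas at rest for which the hydrodynamic entropy is monotone for every initial density. The $H$-theorem rests on a Markov map which reproduces free streaming and takes macrostates into macrostates.
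\end{abstract}
\maketitle

\section{Introduction}

The second law says that an isolated system ends with no less entropy than it had at the start, and also that its entropy does not go down on the way. For Boltzmann's entropy the first statement follows, for most initial microstates, from the conservation of phase space volume. The second is harder, because a microstate which is typical of the initial macrostate is not typical of the later ones. The general arguments for it assume that the macrovariables evolve autonomously~\cite{GL,DMN}, as they do when collisions maintain local equilibrium.

The model considered here has no collisions. It is a gas of $N$ non-interacting particles in a box of side $L$, released with thermal velocities from a nonuniform density. Chakraborti, Dhar, Goldstein, Kundu and Lebowitz~\cite{CDGKL} studied it in one dimension, with the gas starting in the left half of the box. For macrostates given by the occupation numbers of a grid of rectangles $\Delta x\Delta v$, they found that the entropy approaches a function of $\tau=t\Delta v/2L$ which oscillates near its maximum. For the macrostates $U$, given by the mass, momentum and energy in spatial cells, their numerical results showed monotone growth. They also observed that the local entropy production is nonnegative, and left the proof open.

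We find that monotone growth holds for a large class of macrostates, in every dimension and for every bounded initial density. What is needed is that the coarse-graining be compatible with translations and with contractions of the velocity. This gives a strict $H$-theorem for $U$ and for every higher level of the hierarchy of velocity moments, even at finite spatial resolution (Theorem~\ref{thm:H}). It also gives a kinetic entropy with resolution $\Delta x\Delta v$ which never decreases, and whose scaling function we determine with an error bound uniform in time (Theorem~\ref{thm:scal}). For the cell macrostates $U$ we carry the result over to a single microstate (Theorem~\ref{thm:micro}). Finally, we show that monotonicity characterizes the Maxwell distribution (Theorem~\ref{thm:conv}).

Several earlier studies bear on this work. The homogenization of an ideal gas was treated by Frisch~\cite{Frisch} and, following Poincar\'e, by Kozlov~\cite{Kozlov}, who compared the initial and final entropies. De Bi\`evre and Parris~\cite{DP} proved that the density of a single microstate stays flat over an exponentially long sequence of observation times. Ref.~\cite{CDGKL} has been extended, largely by simulation, to interacting gases~\cite{CDK,GGHL} and to the quantum ideal gas~\cite{Pandey}. A non-monotone approach on the time scale $1/\Delta v$ also appears in H\"ubner's study of hard rods~\cite{Hubner}.

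Closest to our $H$-theorem is a 1962 paper of Narasimha~\cite{Nar}. He showed that the stress and heat flux of a collisionless cloud expanding into vacuum have the Navier--Stokes--Fourier form, with coefficients proportional to time. As we point out in Sec.~\ref{sec:hydro}, his relations already settle the sign of the local entropy production for $U$ in the continuum limit, and we claim no novelty for them. They do not give the results for higher moments, finite resolution, kinetic macrostates or single microstates. Our proof combines two standard tools, the splitting of a Gaussian variable into independent parts and the decrease of relative entropy under Markov maps~\cite{CT}.

Section~\ref{sec:model} defines the model and the macrostates. Section~\ref{sec:results} contains the $H$-theorem and its consequences for each choice of macrostates. Section~\ref{sec:other} shows how it fails for other initial conditions. Section~\ref{sec:geom} describes the argument geometrically and Sec.~\ref{sec:concl} concludes. The longer proofs are in three appendices.

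\section{Boltzmann's entropy, the microscopic model and the macrostates}
\label{sec:model}

\subsection{Boltzmann's entropy}

A microstate $X=(x_i,v_i)_{i\le N}$ lists the positions and velocities of $N$ particles of unit mass in $[0,L]^d$. Its energy is $H(X)=\sum_i|v_i|^2/2$. If $\Gamma(X)$ is the set of microstates which look macroscopically like $X$, the Boltzmann entropy per particle is
\begin{equation}
s_B(X)=N^{-1}\ln|\Gamma(X)|. \label{sB}
\end{equation}
Volumes are measured with $\prod_i dx_i\,dv_i$, where $dx$ is normalized to give the box measure one. Other conventions add a constant independent of $X$.

For a one-particle probability density $f$ we write $h(f)=-\int f\ln f$ and $\cE(f)=\frac12\int|v|^2f$. The relative entropy is $D(f|f')=\int f\ln(f/f')$. We take the initial temperature as the unit, so that the equilibrium density is $g(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. Whenever $\cE(f)<\infty$,
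\begin{equation}
h(f)=\seq+\cE(f)-\frac d2-D(f|g),\qquad \seq=\frac d2\ln(2\pi e). \label{hD}
\end{equation}

\subsection{The model and two choices of macrostates}

The particles move freely and are reflected specularly by the walls. At $t=0$ they are drawn independently from $\rho_0(x)g(v)$, where $\rho_0\le B$ is a bounded probability density. The case of Ref.~\cite{CDGKL} is $d=1$ with $\rho_0=2$ on $[0,L/2]$.

Reflection in the walls unfolds the box into a torus of side $2L$, on which we again normalize $dx$. Distributions in the box become reflection symmetric distributions on the torus. With $\rho_0$ extended evenly, the one-particle density at time $t$ is
\begin{equation}
F_t(x,v)=\rho_0(x-tv)\,g(v). \label{Ft}
\end{equation}

For large $N$ a choice of macrostates amounts to a relation $f\sim F$, meaning that $f$ looks like $F$. The macrostate at time $t$ and its entropy are
\begin{equation}
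\cM_t=\{f:\ f\sim F_t,\ \cE(f)\le d/2\},\qquad s(t)=\sup_{f\in\cM_t}h(f). \label{var}
\end{equation}
In both choices below $\cM_t$ is convex and reflection symmetric. As $h$ is concave, the supremum is the same on the torus and in the box.

{\bf Choice I: The one-particle distribution at resolution $\Delta x\Delta v$.} Two microstates look alike if one is obtained from the other by moving each particle inside a rectangle $\Delta x\Delta v$ centered on it. Thus $f\sim F$ if there is a pair of random points $(x',v')$ and $(x,v)$, with densities $f$ and $F$, such that almost surely
\begin{equation}
|x'-x|_\infty\le\Delta x/2,\qquad |v'-v|_\infty\le\Delta v/2. \label{rect}
\end{equation}
Here $|\cdot|_\infty$ is the largest coordinate distance. We call the entropy $s^f(t)$. The resolution is that of the first choice of Ref.~\cite{CDGKL}, but there is no grid: these macrostates are neighborhoods and do not form a partition.

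{\bf Choice II: The spatial profiles of velocity moments.} Let $\cP$ be a finite dimensional space of polynomials in $v$ which contains $|v|^2$. We require it to be preserved by coordinate reflections and by the substitutions $v\to\alpha v+b$, with $0\le\alpha\le1$ and $b\in\mathbb R^d$. Fix a cutoff $k_{\max}\le\infty$. Then $f\sim F$ if every $p\in\cP$ is integrable for both and
\begin{equation}
\int e^{ik\cdot x}p(v)\,(f-F)\,dx\,dv=0\quad\text{for }p\in\cP,\ k\in(\pi/L)\mathbb Z^d,\ |k|\le k_{\max}. \label{mom}
\end{equation}
Examples are the polynomials of degree at most $n$, for any $n\ge2$, and Grad's thirteen moments. Entropies of this kind underlie maximum entropy moment closures~\cite{Lev}, but here they are evaluated on the exact dynamics.

The hydrodynamic macrostates $U$ correspond to $\cP={\rm span}\{1,v_1,\dots,v_d,|v|^2\}$ and $k_{\max}=\infty$. The supremum is then attained by the local Maxwellian with the density $\rho$, mean velocity $u$ and temperature $T$ of $F_t$, so that
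\begin{equation}
s^U(t)=\int dx\,\rho\Big[-\ln\rho+\frac d2\ln(2\pi eT)\Big]. \label{sU}
\end{equation}

Equation~\eqref{var} is the usual large $N$ form of Eq.~\eqref{sB}~\cite{Lanford,Csiszar}. Appendix~\ref{app:vol} derives it for choice I and for choice II with finite $k_{\max}$. For $U$ it is contained in Theorem~\ref{thm:micro}.

\section{Results for the increase of entropy}
\label{sec:results}

\subsection{The $H$-theorem}

\begin{theorem}\label{thm:H}
For both choices of macrostates, in every dimension and for every bounded $\rho_0$, the entropy $s(t)$ is nondecreasing on $[0,\infty)$. For choice II it tends to $\seq$, and it is strictly increasing unless $\hat\rho_0(k)=0$ for all $0<|k|\le k_{\max}$, in which case $s(t)\equiv\seq$.
\end{theorem}

We prove the first statement here and the second in App.~\ref{app:strict}. Fix $0\le t<t'$ and put $\alpha=t/t'$ and $\beta=\sqrt{1-\alpha^2}$. Let $(x,v)$ have density $f$, and let $W$ be an independent vector with density $g$. Define $\Pi f$ to be the distribution of
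\begin{equation}
x'=x+t'\beta W,\qquad v'=\alpha v+\beta W. \label{Pi}
\end{equation}
This Markov map has three properties.

(i) \emph{It reproduces free streaming: $\Pi F_t=F_{t'}$.} Under $F_t$ the variable $y=x-tv$ has density $\rho_0$ and is independent of $v$. By Eq.~\eqref{Pi}, $x'-t'v'=y$. Since $\alpha^2+\beta^2=1$, the velocity $v'$ has density $g$, and it is independent of $y$. This is the distribution $F_{t'}$. Taking $\rho_0=1$ also gives $\Pi g=g$.

(ii) \emph{It takes $\cM_t$ into $\cM_{t'}$.} The energy bound is preserved because
\begin{equation}
\cE(\Pi f)-d/2=\alpha^2\,[\cE(f)-d/2]. \label{en}
\end{equation}
By (i), it remains to check that $f\sim F$ implies $\Pi f\sim\Pi F$. For choice I, apply Eq.~\eqref{Pi} with the same $W$ to both points of a pair satisfying Eq.~\eqref{rect}. The difference of their positions is unchanged, and that of their velocities is multiplied by $\alpha<1$. For choice II, take a basis $p_j$ of $\cP$ and write $p(\alpha v+\beta W)=\sum_jc_j(W)p_j(v)$, where the $c_j$ are polynomials. Then
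\[
\int e^{ik\cdot x}p\;\Pi f=\sum_j\E\big[c_j(W)e^{it'\beta k\cdot W}\big]\int e^{ik\cdot x}p_j\,f .
\]
The macrovariables of $\Pi f$ are therefore determined by those of $f$.

(iii) \emph{It does not lower $h$ on $\cM_t$.} Relative entropy cannot increase under a Markov map, so $D(\Pi f|g)=D(\Pi f|\Pi g)\le D(f|g)$. If $\cE(f)\le d/2$, Eq.~\eqref{en} gives $\cE(\Pi f)\ge\cE(f)$. By Eq.~\eqref{hD}, $h(\Pi f)\ge h(f)$.

Hence $s(t')\ge h(\Pi f)\ge h(f)$ for every $f\in\cM_t$, and so $s(t')\ge s(t)$. The proof applies to any other macrostates for which $f\sim F$ implies $\Pi f\sim\Pi F$.

\subsection{Choice I of the macrostates}

We next determine the shape of $s^f(t)$. Let $\Sigma(r)$ be the supremum of $h(\rho)=-\int\rho\ln\rho\,dx$ over the spatial densities obtainable from $\rho_0$ by moving each point, possibly at random, through a distance at most $r$ in $|\cdot|_\infty$.

\begin{theorem}\label{thm:scal}
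For all $t\ge0$, $\Delta x>0$ and $0<\Delta v\le1$,
\begin{equation}
0\le\seq+\Sigma\Big(\frac{\Delta x+t\Delta v}{2}\Big)-s^f(t)\le\Delta v\,\ln(2^dB). \label{scal}
\end{equation}
For a gas which initially fills the half $x_1\le L/2$ uniformly, with entropy $s_{\rm ini}=\seq-\ln2$, it follows that
\begin{equation}
s^f(t)-s_{\rm ini}\longrightarrow\ln\min(1+2\tau,2),\qquad\tau=\frac{t\Delta v}{2L}, \label{closed}
\end{equation}
as $\Delta x,\Delta v\to0$, uniformly in $\tau\ge0$.
\end{theorem}

To see this, put $r=(\Delta x+t\Delta v)/2$ and use the coordinates $(y,v)$ with $y=x-tv$, which preserve volume. If $f\in\cM_t$, Eq.~\eqref{rect} shows that its $y$-marginal arises from $\rho_0$ by displacements of at most $r$. Its $v$-marginal has entropy at most $\seq$, by the energy bound. Subadditivity of entropy gives $h(f)\le\Sigma(r)+\seq$, which is the first inequality.

For the second, let $y$ have density $\rho_0$ and let $y+r\zeta$ have density $\rho$, where $|\zeta|_\infty\le1$. Take an independent $v$ with density $g$, and let $f_1$ be the density of
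\[
x'=y+tv+\zeta\,\Delta x/2,\qquad v'=v-\zeta\,\Delta v/2 .
\]
Then $f_1\sim F_t$ and $x'-tv'=y+r\zeta$. Given this variable, $v'$ is a mixture of translates of $g$. Therefore
\[
h(f_1)\ge h(\rho)+\seq,\qquad\cE(f_1)\le d/2+d\,\Delta v^2/8 .
\]
To remove the excess energy, let $f_2\sim F_t$ be the image of $F_t$ under $v_j\to v_j-(\Delta v/2)\sin v_j$, $j=1,\dots,d$. The Jacobian is at least $2^{-d}$, and $\E[v_j\sin v_j]=e^{-1/2}>1/2$. Hence
\[
h(f_2)\ge\seq-\ln(2^dB),\qquad\cE(f_2)\le d/2-d\,\Delta v/8 .
\]
The mixture $(1-\Delta v)f_1+\Delta v\,f_2$ lies in $\cM_t$. By concavity, and since $h(\rho)\le0$, its entropy is at least $\seq+h(\rho)-\Delta v\ln(2^dB)$. Taking the supremum over $\rho$ proves Eq.~\eqref{scal}.

For the half-filled box, $\rho_0$ is uniform on the slab $|x_1|\le L/2$ of the torus. For $r\le L/2$ every allowed $\rho$ is supported in $|x_1|\le L/2+r$, and a linear stretch gives the uniform density on this larger slab. Thus $\Sigma(r)=\ln\min(1/2+r/L,1)$, and Eq.~\eqref{closed} follows.

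The scaling variable is the one found in Ref.~\cite{CDGKL}. The oscillations seen there belong to the grid macrostates and are not forced by the finite resolution.

\subsection{Choice II of the macrostates}

\subsubsection{The entropy of a single microstate}

We now use the cell macrostates $U$ of Ref.~\cite{CDGKL}. Divide the box into $K$ equal cubes of side $\ell$. Let $N_a$, $P_a$ and $E_a$ be the particle number, momentum and energy in cell $a$. The macrostate is the list of
\[
M_a=(N_a,\lfloor P_a\rfloor,\lfloor E_a\rfloor)\in\mathbb Z^{d+2},\qquad a=1,\dots,K,
\]
where the integer parts fix the resolution. Let $s_B^U(X)$ be given by Eq.~\eqref{sB} for this partition of phase space. At an instant when a particle lies on a cell face or a wall, we use the state immediately afterwards.

\begin{theorem}\label{thm:micro}
Let $N\to\infty$ with $K\to\infty$ and $N/K\to\infty$. For every $\epsilon>0$ there is $c>0$ such that, for all large $N$,
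\begin{equation}
\PP\Big(\sup_{0\le t\le e^{cN}}\big|s^U_B(X(t))-s^U(t)\big|>\epsilon\Big)\le e^{-cN}. \label{micro}
\end{equation}
\end{theorem}

The proof is in App.~\ref{app:micro}. It allows the number of particles per cell to grow arbitrarily slowly, and it allows empty regions. Together with Theorem~\ref{thm:H} it shows that, outside an exponentially small set of initial microstates,
\[
s_B^U(X(t'))\ge s_B^U(X(t))-2\epsilon\quad\text{for all }0\le t\le t'\le e^{cN}.
\]
If $\rho_0$ is not uniform, the total entropy rises by an amount of order $N$ between any two fixed times.

The same holds for the uniform measure on the microstates which have all particles in a given part of the box and $|H-Nd/2|\le1$. Indeed, the density of this measure with respect to our product measure is $O(\sqrt N)$.

\subsubsection{Entropy production and hydrodynamics}
\label{sec:hydro}

For $U$ the rate of increase can be computed from Narasimha's relations~\cite{Nar}, which we first rederive in the box. For $t>0$ the density $\rho$ is smooth and positive. Completing the square in Eq.~\eqref{Ft} gives
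\[
\int e^{\lambda\cdot v}F_t(x,v)\,dv=e^{|\lambda|^2/2}\rho(x-t\lambda,t).
\]
The local velocity cumulants are thus given by derivatives of $\phi=\ln\rho$, a fact also familiar in estimation theory~\cite{DPS}. The first three are $u_i=-t\partial_i\phi$, $\delta_{ij}+t^2\partial_i\partial_j\phi$ and $-t^3\partial_i\partial_j\partial_l\phi$. In particular $T=1+t^2\nabla^2\phi/d$. Let $\sigma$ be the traceless part of the symmetric matrix $\nabla u$. The pressure tensor and the heat current $J_s=\frac12\int|v-u|^2(v-u)F_t\,dv$ are then
\begin{equation}
P_{ij}=\rho T\delta_{ij}-t\rho\,\sigma_{ij},\qquad J_s=-\frac d2\,t\rho\,\nabla T. \label{NSF}
\end{equation}
With $D_t=\partial_t+u\cdot\nabla$, the conservation laws give $D_t\rho=-\rho\nabla\cdot u$ and $\frac d2\rho D_tT=-\sum_{ij}P_{ij}\partial_iu_j-\nabla\cdot J_s$. Inserting these in Eq.~\eqref{sU} and integrating by parts on the torus, we obtain
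\begin{equation}
\frac{ds^U}{dt}=t\int dx\,\rho\left[\frac{|\sigma|^2}{T}+\frac d2\frac{|\nabla T|^2}{T^2}\right]. \label{prod}
\end{equation}
In one dimension $\sigma=0$. Restoring the initial temperature $T_0$, the integrand whose sign was left open in Ref.~\cite{CDGKL} is
\[
-\frac{J_s\,\partial_xT}{T^2}=\frac{T_0\,t\,\rho}{2}\Big(\frac{\partial_xT}{T}\Big)^2\ge0 .
\]

The increase of $s^U$ carries over to hard rods through their standard mapping to point particles~\cite{Percus,BDS}. Take $N$ rods of length $b/N$ in $[0,L+b]$, with ordered left ends $x_i$. The points $y_i=x_i-(i-1)b/N$ move, up to relabeling, as an ideal gas in $[0,L]$. Thermal equilibrium of the rods behind a partition corresponds to a $\rho_0$ which is uniform on a subinterval.

Measure densities now with respect to ordinary length. By the law of large numbers, the limiting distribution of the rods is the image of $F_t$ under the increasing map $x=y+b\int_0^y\rho(y',t)\,dy'$. At corresponding points the temperatures agree and $1/\rho_{\rm rod}=1/\rho+b$. The local equilibrium entropy per rod, $\ln(1/\rho_{\rm rod}-b)+\frac12\ln T$, therefore has mean $s^U(t)$ up to a constant. So the hydrodynamic entropy of this interacting gas also increases strictly during free expansion.

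\section{Other initial conditions}
\label{sec:other}

The initial states used so far are Maxwellian, with one temperature throughout the box. We show that neither assumption can be dropped. In this section $s^U$ is defined by Eq.~\eqref{sU}, with the fields of the actual solution in the box.

\begin{theorem}\label{thm:conv}
Let $g_0$ be a velocity density with mean zero and $\int|v|^2g_0=d$. The entropy $s^U(t)$ of the gas started from $\rho_0(x)g_0(v)$ is nondecreasing for every bounded $\rho_0$ if and only if $g_0=g$. For any other $g_0$ there are a smooth positive $\rho_0$ and a time $t$ with $s^U(t)<s^U(0)$.
\end{theorem}

Only the last statement remains to be proved. By rescaling lengths and times we may take the box to be $[-\Lambda,\Lambda]^d$, with $\Lambda$ as large as we like. We use ordinary Lebesgue measure, which shifts $s^U$ by a constant. Let $\rho_0$ be the standard Gaussian conditioned on the box. Then $s^U(0)\to d\ln(2\pi e)$ as $\Lambda\to\infty$.

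Let $Z$ and $V$ be independent, with densities $g$ and $g_0$, and let $(x,v)$ be the state of a particle at $t=1$. Reflections preserve speed and do not increase the distance from the center. By dominated convergence, $(x,v)$ tends to $(Z+V,V)$ in distribution, together with its second moments. A conditional variance is at most the mean square deviation from any given value, so $d\,T(x)\le\E\big[|v-x/2|^2\,\big|\,x\big]$. Jensen's inequality gives
\[
s^U(1)\le h\big(\rho(\cdot,1)\big)+\frac d2\ln\Big(\frac{2\pi e}{d}\,\E|v-x/2|^2\Big).
\]
Here $\E|v-x/2|^2\to\E|V-Z|^2/4=d/2$. Entropy is upper semicontinuous under weak convergence with bounded second moments. Hence
\[
\limsup_{\Lambda\to\infty}\,[s^U(1)-s^U(0)]\le h(g*g_0)-\frac d2\ln(4\pi e).
\]
Since $\E|Z+V|^2=2d$, the right side is negative unless $Z+V$ is a centered Gaussian with covariance twice the identity. Dividing characteristic functions shows that this happens only for $g_0=g$, which proves the theorem.

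We next take a local equilibrium state in one dimension, with $L=\pi$, uniform density, zero mean velocity and temperature $1+\varepsilon\cos x$. Then
\[
F_t=g(v)\Big[1+\frac\varepsilon2(v^2-1)\cos(x-tv)\Big]+O(\varepsilon^2).
\]
Put $z=t^2$ and $A=\frac\varepsilon2e^{-z/2}$. To first order, Gaussian integration gives
\[
\rho-1=-Az\cos x,\qquad u=At(2-z)\sin x,\qquad T-1=A(z^2-4z+2)\cos x .
\]
Expanding Eq.~\eqref{sU} and using conservation of mass and energy, we get
\begin{align*}
\seq-s^U(t)&=\int dx\Big[\frac{(\rho-1)^2}2+\frac{u^2}2+\frac{(T-1)^2}4\Big]+O(\varepsilon^3)=\frac{\varepsilon^2}{16}G(z)+O(\varepsilon^3),\\
G(z)&=e^{-z}\Big[z^2+z(2-z)^2+\tfrac12(z^2-4z+2)^2\Big].
\end{align*}
The derivative $G'(z)=-\frac12e^{-z}(z^2-4z+2)(z^2-6z+6)$ is positive for $2-\sqrt2<z<3-\sqrt3$. For every small $\varepsilon\neq0$, the entropy is therefore lower at the end of this interval than at its start. Ref.~\cite{CDGKL} saw non-monotone growth numerically for a temperature ratio of ten. The calculation shows that an arbitrarily weak modulation can produce it.

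\section{Geometrical picture}
\label{sec:geom}

For choice II the macrostate $\cM_t$ is a convex set of distributions, and $\seq-s(t)$ is its distance from $g$, measured by relative entropy. The true distribution $F_t$ lies in $\cM_t$, but it stays at a fixed distance from $g$.

Free streaming carries $F_t$ to $F_{t'}$, but in general it does not carry the rest of $\cM_t$ into $\cM_{t'}$. For example, the local Maxwellian in a $U$-macrostate has no heat current, whereas $F_t$ has the current in Eq.~\eqref{NSF}. The two thus have different hydrodynamic futures, and the argument from autonomy~\cite{GL,DMN} cannot be applied to the Hamiltonian dynamics.

The map $\Pi$ agrees with free streaming on $F_t$ and acts differently on the rest of the macrostate. It carries all of $\cM_t$ into $\cM_{t'}$ and moves no point farther from $g$. The distance of the set from $g$ therefore cannot grow. For a fixed grid of cells, two distributions with the same occupation numbers can have images with different ones. Property (ii) then fails, which leaves room for oscillations.

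\section{Conclusion}
\label{sec:concl}

We have obtained the following results for an ideal gas released with Maxwellian velocities.
\begin{itemize}
\item The Boltzmann entropy of the local velocity moments increases strictly out of equilibrium, for any number of moments, any Fourier resolution and any dimension.
\item The kinetic entropy at resolution $\Delta x\Delta v$ is monotone when the rectangles are centered on the particles. Its scaling function is given by Eqs.~\eqref{scal} and~\eqref{closed}.
\item The hydrodynamic entropy of a single microstate follows the limiting curve for an exponentially long time, throughout the range $1\ll K\ll N$.
\item For the hydrodynamic entropy, monotonicity for all density profiles singles out the Maxwellian, and it can be destroyed by an arbitrarily weak temperature modulation.
\end{itemize}

We have not shown that the hydrodynamic entropy is exactly monotone for a fixed number of sharp cells. For such cells we show only that any decrease vanishes, uniformly in time, as they shrink. Our proof also uses the unfolding of the box, and does not cover vessels with curved walls.

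\appendix

\section{The volume of a macrostate}
\label{app:vol}

Introduce a tolerance $\eta>0$. Let $\Gamma_\eta(X)$ consist of the $X'$ with $H(X')\le H(X)+\eta N$ which satisfy the following condition.
\begin{itemize}
\item Choice I: after relabeling, all but $\eta N$ particles of $X'$ obey Eq.~\eqref{rect} relative to their partners in $X$ or to mirror images of these, with both bounds enlarged by $\eta$.
\item Choice II, $k_{\max}<\infty$: fix a real basis $1,\varphi_1,\dots,\varphi_J$ of the reflection symmetric combinations of the test functions in Eq.~\eqref{mom}. The sums of each $\varphi_j$ over $X'$ and over $X$ differ by at most $\eta N$.
\end{itemize}
We show that, for fixed $t$, almost surely $N^{-1}\ln|\Gamma_\eta(X(t))|\to s(t)$ when $N\to\infty$ and then $\eta\to0$. Either the upper or the lower limit in $N$ may be used.

For the lower bound, take a symmetric $f\in\cM_t$ with finite entropy and draw $X'$ from $f^{\otimes N}$. By the law of large numbers, $X'\in\Gamma_\eta(X(t))$ with probability tending to one. For choice I this uses Eq.~\eqref{rect} to pair $X'$ with a second sample of $F_t$. Counting points in a fine finite partition of a large compact set then matches that sample with $X(t)$ to within $\eta$, apart from $\eta N$ points. Also with probability tending to one, $f^{\otimes N}(X')=e^{-Nh(f)+o(N)}$. Hence $|\Gamma_\eta|\ge e^{Nh(f)-o(N)}$.

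For the upper bound, let $\bar f$ be the one-particle marginal of the uniform measure on $\Gamma_\eta$. Subadditivity gives $\ln|\Gamma_\eta|\le Nh(\bar f)$.

For choice I, $\bar f$ can be paired with the empirical distribution of $X(t)$ so that the enlarged bounds hold with probability at least $1-\eta$. The energy bound makes these pairings tight. Every weak limit, as $N\to\infty$ and $\eta\to0$, satisfies Eq.~\eqref{rect} with $F=F_t$, and its first marginal has energy at most $d/2$. Upper semicontinuity of $h$ at bounded energy gives $\limsup h(\bar f)\le s(t)$.

For choice II, the means of the $\varphi_j$ under $\bar f$ and under $F_t$ differ by at most $\eta+o(1)$. The supremum of $h$ at given means is a concave function of them, and it is locally bounded above since they fix the energy. The functions $1,\varphi_1,\dots,\varphi_J$ are analytic, so they remain independent on the set where $F_t>0$. Multiplying $F_t$ by bounded factors close to one therefore produces all nearby means, with finite entropy. The concave function is thus finite near the means of $F_t$, hence continuous there. Again $\limsup h(\bar f)\le s(t)$.

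\section{Strict increase and approach to equilibrium}
\label{app:strict}

We complete the proof of Theorem~\ref{thm:H} for choice II. All $f\in\cM_t$ have energy $d/2$, so that
\[
\seq-s(t)=\mathcal D(t):=\inf_{f\in\cM_t}D(f|g)\le\ln B .
\]

\emph{The limit.} Take a basis $p_j$ of $\cP$ and bounded functions $b_j(v)$ with $\int b_jp_l\,g\,dv=\delta_{jl}$. Put $\epsilon_j(x,t)=\int p_j(F_t-g)\,dv$. Its Fourier coefficient at $k=0$ vanishes, and the others are bounded by a polynomial in $t|k|$ times $e^{-t^2|k|^2/2}$. So $\epsilon_j\to0$ uniformly in $x$ as $t\to\infty$. For large $t$ the density $g\,(1+\sum_j\epsilon_jb_j)$ lies in $\cM_t$, and hence $\mathcal D(t)\to0$. If $\hat\rho_0(k)=0$ for all $0<|k|\le k_{\max}$, then $g\in\cM_t$ at all times and $\mathcal D\equiv0$.

\emph{Strictness.} Suppose that $\mathcal D(t)=\mathcal D(t')$ for some $t<t'$. By monotonicity we may assume $t>0$. We use the following theorem of Tops\o e and Csisz\'ar~\cite{Topsoe,Csiszar}. If $\cM$ is a convex set of probability densities with $\mathcal D=\inf_{\cM}D(\cdot|g)<\infty$, there is a probability density $f_*$, not necessarily in $\cM$, such that
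\begin{equation}
D(f|g)\ge D(f|f_*)+\mathcal D\quad\text{for all }f\in\cM. \label{pyth}
\end{equation}
Apply this to $\cM_t$, and take $f_j\in\cM_t$ with $D(f_j|g)\to\mathcal D(t)$. By Pinsker's inequality $f_j\to f_*$ in $L^1$ and, along a subsequence, almost everywhere.

We first show that $f_*=R(x-tv)g(v)$ for some function $R$ on the torus. Write $f_j=R_j(x-tv,v)g(v)$ and $\Pi f_j=R_j'(x-t'v,v)g(v)$. Define $R_*$ and $R_*'$ in the same way from $f_*$. In the notation of Eq.~\eqref{Pi}, set $y=x-tv$ and $W'=\alpha W-\beta v$, so that $(v,W)\to(v',W')$ is a rotation. The density of $(y,v',W')$ is $R_j(y,v)g(v')g(W')$. By the chain rule, its entropy relative to $R_j'(y,v')g(v')g(W')$ equals
\[
D(f_j|g)-D(\Pi f_j|g)\le D(f_j|g)-\mathcal D(t')\longrightarrow0 .
\]
Pinsker's inequality and the $L^1$ convergence give $R_*(y,v)=R_*'(y,v')$ almost everywhere. Since $\beta>0$, the variables $v$ and $v'$ can be varied independently. So $R_*$ depends only on $y$.

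We next show that $R$ is constant. If it is not, there are a coordinate vector $\mathbf e$ and a number $a_0$ such that $R(y-ta_0\mathbf e)<R(y)$ on a set of positive measure. Let $n$ exceed the degrees of the polynomials in $\cP$, and put $a_l=2Ll/t$ for $l=1,\dots,n$. By periodicity, $R(y-ta_l\mathbf e)=R(y)$ for these $l$. Lagrange interpolation gives constants $c_l$, with $\sum_lc_l=1$, such that
\begin{equation}
p(v+a_0\mathbf e)=\sum_{l=1}^nc_l\,p(v+a_l\mathbf e)\quad\text{for all }p\in\cP\text{ and all }v. \label{lag}
\end{equation}
Choose $0<b<b'$ such that $b'$ lies in the essential range of $R(y)$ on the set where $R(y-ta_0\mathbf e)<b$. Fix $\delta>0$ with $2\delta(1+\sum_l|c_l|)<\ln(b'/b)$.

By Egorov's theorem there is a bounded set $A$ of points $(x,v)$, of positive measure, with two properties. Its translates $A_l=A+(0,a_l\mathbf e)$, $l=0,\dots,n$, are disjoint. For all large $j$,
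\[
f_j/g<b\ \text{ on }A_0,\qquad|\ln(f_j/g)-\ln b'|<\delta\ \text{ on }A_1,\dots,A_n .
\]
Put $\psi=\mathbf 1_{A_0}-\sum_lc_l\mathbf 1_{A_l}$. By Eq.~\eqref{lag}, $\int p\,\psi\,dv=0$ for every $x$ and every $p\in\cP$. Since $g$ is bounded below on the $A_l$, there is $\epsilon_0>0$, independent of $j$, such that for $0<\epsilon\le\epsilon_0$ we have $f_j+\epsilon\psi\in\cM_t$ and
\[
\frac d{d\epsilon}D(f_j+\epsilon\psi|g)=\int\psi\ln\frac{f_j+\epsilon\psi}{g}\le|A|\Big[\ln\frac b{b'}+2\delta\Big(1+\sum_l|c_l|\Big)\Big]<0 .
\]
So $D(f_j|g)$ can be lowered within $\cM_t$ by an amount independent of $j$. This contradicts $D(f_j|g)\to\mathcal D(t)$.

Thus $f_*=g$, and $f_j\to g$ in $L^1$. Equation~\eqref{mom} with $p=1$ now gives $\hat\rho_0(k)e^{-t^2|k|^2/2}=0$ for $0<|k|\le k_{\max}$. This is the exceptional case of Theorem~\ref{thm:H}.

\section{Proof of the result for a single microstate}
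\label{app:micro}

Put $n=N/K$. We first estimate the contribution of one cell, then sum over the cells at a fixed time, and finally treat all times together. Constants $C$ depend only on $d$, $B$ and $L$.

\subsection{One cell}

For a function $0\le w(v)\le B$, let $\PP_w$ be the Poisson process of velocities with intensity $nwg$. Let $M=(j,\lfloor P\rfloor,\lfloor E\rfloor)$ record its particle number, momentum and energy. Write $p$ for the law of $M$ under $\PP_w$ and $q$ for its law under $\PP_1$, and set $Y=-n^{-1}\ln q(M)\ge0$. Define
\begin{align*}
m(w)&=\int\Big(1,v,\frac{|v|^2}2\Big)wg\,dv=:\Big(r,\ ru,\ \frac r2(|u|^2+dT)\Big),\\
I(m)&=1-r+r\ln r+\frac r2\big[|u|^2+d(T-1-\ln T)\big],\qquad I(0)=1 .
\end{align*}
Maxwellians minimize relative entropy at given moments, so
\begin{equation}
1-r+r\ln r\le I(m(w))\le\int(w\ln w-w+1)g\,dv\le1+Br. \label{Ib}
\end{equation}
The set $\mathcal C$ of all $m(w)$ is compact, by weak$^*$ compactness of the allowed $w$. Its nonzero points have $r>0$ and $T>0$. With Eq.~\eqref{Ib}, this shows that $I$ is continuous on $\mathcal C$. We abbreviate $I=I(m(w))$.

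We claim that for each $\delta>0$ there is $\theta>0$ such that, for all large $n$ and all $w$,
\begin{equation}
\E_w\,e^{\theta n|Y-I|}\le e^{2\theta n\delta}. \label{cell}
\end{equation}

\emph{Step 1: a rough bound.} For $0<\theta\le1/4$, the Cauchy--Schwarz inequality gives
\[
\E_we^{\theta nY}=\sum_Mp\,q^{-\theta}\le\Big(\sum_Mp^{1+2\theta}q^{-2\theta}\Big)^{1/2}\Big(\sum_Mp^{1-2\theta}\Big)^{1/2}.
\]
The density of $\PP_w$ with respect to $\PP_1$ is $e^{n(1-r)}\prod_iw(v_i)$. By Jensen's inequality, the first sum is at most the $\PP_1$-expectation of this density to the power $1+2\theta$, which is
\[
\exp\Big\{n\Big[2\theta+\int w\,(w^{2\theta}-1-2\theta)\,g\,dv\Big]\Big\}\le e^{2\theta n(1+Br)}.
\]
We used $w^{2\theta}\le1+2\theta w$. The second sum is at most
\[
\sum_Mp^{1/2}\le\big[\E_w(1+|M|)^{d+3}\big]^{1/2}\Big[\sum_{M\in\mathbb Z^{d+2}}(1+|M|)^{-d-3}\Big]^{1/2}\le Cn^C .
\]
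Hence
\begin{equation}
\E_we^{\theta nY}\le Cn^Ce^{\theta n(1+Br)}. \label{rough}
\end{equation}

\emph{Step 2: concentration.} We show that $\PP_w(|Y-I|>\delta)\le e^{-\gamma n}$ for large $n$, with $\gamma>0$ independent of $w$. Choose $r_0>0$ so small that $Br_0\le\delta/4$ and $z-z\ln z\le\delta/2$ for $0\le z\le2r_0$.

Suppose first that $r\le r_0$. Then $|I-1|\le\delta/2$ by Eq.~\eqref{Ib}. Equation~\eqref{rough} with $\theta=1/4$ gives $\PP_w(Y>1+\delta/2)\le Cn^Ce^{-n\delta/16}$. In the other direction, $q(M)\le e^{-n}n^j/j!$ implies $Y\ge1-z+z\ln z$ with $z=j/n$. So $Y\ge1-\delta/2$ unless $j>2r_0n$, an event of exponentially small probability.

Suppose next that $r\ge r_0$. Then $m(w)$ lies in a fixed compact subset of $\{r>0,\,T>0\}$. By the Chernoff bound, $M/n$ lies within any prescribed distance of $m(w)$, apart from an event of exponentially small probability. This bound is uniform because $w\le B$. Under $\PP_1$ and given $j\ge2$, the momentum $P$ is Gaussian and $E-|P|^2/2j$ is an independent gamma variable. The joint density of $(j,P,E)$ is therefore
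\[
\frac{e^{-n}n^j}{j!}\;\frac{e^{-E}}{(2\pi j)^{d/2}}\;\frac{(E-|P|^2/2j)^{d(j-1)/2-1}}{\Gamma\big(d(j-1)/2\big)} .
\]
Integrating over a unit bin and using Stirling's formula gives $Y=I(M/n)+O(n^{-1}\ln n)$, uniformly for $M/n$ in compact subsets of $\{r>0,\,T>0\}$. The continuity of $I$ completes this step.

\emph{Step 3.} By Eqs.~\eqref{Ib} and~\eqref{rough}, $\E_we^{n|Y-I|/4}\le e^{Cn}$. H\"older's inequality and Step 2 give
\[
\E_we^{\theta n|Y-I|}\le e^{\theta n\delta}+e^{4\theta Cn}e^{-(1-4\theta)\gamma n}.
\]
For small $\theta$ the last term is at most one, and Eq.~\eqref{cell} follows.

\subsection{A fixed time}

Put $Y_a=-n^{-1}\ln q(M_a)$. Under the Poisson process in the box with intensity $Ng\,dx\,dv$, the macrostate of $X$ has probability
\[
\prod_aq(M_a)=\frac{e^{-N}N^N}{N!}\,(2\pi)^{-Nd/2}\int_{\Gamma(X)}e^{-H(X')}\,dX' .
\]
On $\Gamma(X)$ we have $|H(X')-H(X)|\le K$. Hence
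\begin{equation}
s_B^U(X)=\seq+\frac{H(X)}N-\frac d2-\frac1K\sum_aY_a+O\Big(\frac{K+\ln N}{N}\Big). \label{sY}
\end{equation}
The conserved quantity $H/N$ is close to $d/2$, apart from an event of exponentially small probability.

Now replace $X(t)$ by a Poisson process with intensity $NF_t$. Its cells are independent. The velocities in cell $a$ have law $\PP_{w_a}$, where $w_a(v)$ is the average of $\rho_0(x-tv)$ over the cell. Equation~\eqref{cell} and Markov's inequality give
\begin{equation}
\PP\Big(\frac1K\sum_a|Y_a-I(m(w_a))|>3\delta\Big)\le e^{-\theta\delta N}. \label{sum}
\end{equation}
Conditioning on a total of $N$ particles restores the law of $X(t)$ and multiplies this bound by at most $C\sqrt N$.

Let $m(x,t)\in\mathcal C$ be the moments of $F_t(x,\cdot)$, so that $m(w_a)$ is their average over cell $a$. By Eq.~\eqref{Ft},
\[
\int dx\,|m(x+y,t)-m(x,t)|\le C\,\|\rho_0(\cdot+y)-\rho_0\|_1 .
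\]
The right side is independent of $t$ and tends to zero with $y$. The cell averages therefore converge to $m(\cdot,t)$ in $L^1$ as $K\to\infty$, uniformly in $t$. Since $I$ is bounded and uniformly continuous on $\mathcal C$,
\begin{equation}
\frac1K\sum_aI(m(w_a))\longrightarrow\int dx\,I(m(x,t))=\seq-s^U(t), \label{riem}
\end{equation}
again uniformly in $t$. The last equality uses conservation of mass and energy. Combining Eqs.~\eqref{sY}--\eqref{riem}, we find $c_1>0$ such that, for large $N$,
\begin{equation}
\sup_{t\ge0}\,\PP\big(|s_B^U(X(t))-s^U(t)|>\epsilon/2\big)\le e^{-c_1N}. \label{fixed}
\end{equation}
The map $t\mapsto m(\cdot,t)$ is continuous in $L^1$, so $s^U$ is continuous. Being monotone and bounded, it is uniformly continuous on $[0,\infty)$.

\subsection{All times}

Put $c=c_1/6$, and cover $[0,e^{cN}]$ by consecutive closed intervals of length $\Delta t=e^{-3cN}$. By Eq.~\eqref{fixed}, the deviation is at most $\epsilon/2$ at all their endpoints, except with probability $Ce^{-2cN}$.

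The macrostate changes only when one of the $Nd$ position coordinates reaches $\ell\mathbb Z$. Call this a crossing. Except with probability $e^{-N^2/4}$, all speeds are at most $N$. Since $\ell\ge L/N$ is much larger than $N\Delta t$, no coordinate then crosses twice in one interval.

Two crossings in one interval thus require two different coordinates to lie within $N\Delta t$ of $\ell\mathbb Z$ at its start. The particles are independent and their spatial density is at most $B$. This event therefore has probability at most
\[
(Nd)^2B^2(2N\Delta t/\ell)^2\le CN^6\Delta t^2 .
\]
The sum of these bounds over all intervals is at most $CN^6e^{-2cN}$.

The exceptional events have total probability below $e^{-cN}$ for large $N$. Outside them, each interval contains at most one crossing, so the macrostate at any time in it equals the macrostate at one of its endpoints. The uniform continuity of $s^U$ now gives Eq.~\eqref{micro}.

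\end{document}
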